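\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\O{\mathcal O}\def\H{\mathcal H}\def\N{\mathcal N}\def\K{\mathcal K}
\def\G{\mathcal G}\def\M{\mathcal M}\def\A{\mathcal A}\def\B{\mathcal B}
\def\cP{\mathcal P}\def\w{\underline\omega}\def\vg{\varGamma}\def\ot{\otimes}
\def\dlog{\mathrm{dlog}}\def\DR{\mathrm{DR}}\def\rank{\operatorname{rank}}
\def\et{\text{\'et}}\def\fl#1{\lfloor #1\rfloor}

\title{On the dlog image of $K_2$ of elliptic surfaces:\\
Fourier congruences and abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

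\begin{abstract}
Asakura bounded the dlog image of $K_2$ of an elliptic surface minus its singular fibers by a module $\Phi$ defined through congruences on Fourier coefficients. We give an exact cohomological description of $\Phi$. We then prove that the rank of the dlog image stays bounded under all abelian base changes with a given branch locus. For $Y^2=X^3+X^2+t^n$ we compute the rank for every $n$, and we disprove the two conjectures asserting that Asakura's bounds are attained.
\end{abstract}

\section{Introduction}
Let $\pi:X\to C$ be a minimal non-isotrivial elliptic surface over $\C$ with a section. Write $D$ for the sum of its multiplicative fibers and $U$ for the complement of all its singular fibers. We study the $\Q$-vector space
$$\Lambda(X)=\dlog\,\vg(U,\K_2)\ot\Q\ \subset\ \vg(X,\Omega^2_X(\log D)).$$
Beilinson's conjecture \cite{B1} predicts that it consists of all forms whose class lies in $H^2_B(U,\Q(2))$. He proved this for modular elliptic surfaces \cite{B2}.

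Suppose that $X$ has a suitable model over the integer ring of a finite unramified extension $K$ of $\Q_p$. Asakura \cite{A1} showed that the dlog image lies in a $\Z_p$-module $\Phi$, cut out by congruences at all the multiplicative fibers. He conjectured that the resulting bound and its version modulo $p$ are equalities (\cite{A1}, Conjectures 3.7 and 6.3). Asakura and Sato \cite{AS} refined the bound to
\begin{equation}\label{AS}
\dim\Lambda(X)\ \le\ \dim H^2_\et((X-D)_{\bar K},\Q_p(2))^{G_K}\ \le\ \rank\Phi .
\end{equation}

We prove two theorems. Theorem A (\S3) determines $\Phi\ot\Q_p$. A form satisfies the congruences, up to a bounded denominator, exactly when its class is fixed by $\varphi/p^2$ modulo the part of slope zero, where $\varphi$ is the Frobenius. It suffices to test one fiber. For a semistable surface and $V=H^2_\et(U_{\bar K},\Q_p)$ this gives
\begin{equation}\label{exact}
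\Phi\ot\Q_p\ \cong\ \bigl((V/V^{I})(2)\bigr)^{G_K},
\end{equation}
where $I\subset G_K$ is the inertia group.

Theorem B (\S5) gives a uniform bound. For every $X$ and every finite set $\Sigma\subset C$, there is a constant $c(X,\Sigma)$ such that
\begin{equation}\label{unif}
\dim\Lambda(X')\le c(X,\Sigma)
\end{equation}
for the base change $X'$ to any finite abelian cover of $C$ unramified outside $\Sigma$. The residue bound, in contrast, grows linearly with the degree as soon as some multiplicative fiber lies outside $\Sigma$.

The application in \cite{A1} is the equality $\dim\Lambda=2$ for $Y^2=X^3+X^2+t^n$ with $n\le29$ prime. In \S7 we obtain the following.

\begin{cor}[Theorems \ref{rank} and \ref{gaps}]
For this family, $\dim\Lambda=2$ if $6\nmid n$ and $\dim\Lambda=4$ if $6\mid n$. Conjectures 3.7 and 6.3 of \cite{A1} are false, and both gaps in \eqref{AS} can be arbitrarily large.
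\end{cor}

The mechanism behind the first gap is not new: Asakura observed, for a related family, that the local regulator vanishes on eigenspaces of slope two (\cite{A2}, Proposition 2.2.2). For eigenspaces of slope zero he expected the congruences to force its vanishing (\cite{A2}, after Conjecture 2.2.6). Our results show that there the congruences hold automatically and do not force it. Non-vanishing of real regulators on such surfaces was studied in \cite{A3}.

The passage from Frobenius to congruences is classical; see \cite{Sc,KSV}. Theorem A supplies the converse, and is related to Katz's description of unit roots by expansion coefficients \cite{K2}. For Theorem B we iterate the divided Frobenius of \cite{DI,Fa}, in the spirit of \cite{LSZ}. The analogous question for Mordell--Weil groups is studied in \cite{El,MW}; no result about it is used here. We do not prove Beilinson's conjecture, and we do not compute the constant in \eqref{unif}.

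\section{Preliminaries}
\subsection{The dlog image}\label{dlog}
By \cite{A1}, Lemmas 2.3 and 2.4, $\Lambda(X)$ is unchanged if more fibers are removed from $U$, and residues embed it in $\Q^s$, where $s$ is the number of multiplicative fibers.

For a finite cover $C'\to C$, let $X'$ be the minimal model of the base change. Pull-back embeds $\Lambda(X)$ in $\Lambda(X')$. If the cover is Galois with group $G$, the transfer shows that the image is $\Lambda(X')^G$.

Inversion in the fibers acts by $-1$ on $\Lambda(X)$. Hence the Betti Chern class embeds $\Lambda(X)$ in $H^1(S,R^1\pi_*\Q(2))$, for any dense affine open $S\subset C$ over which $\pi$ is smooth.

\subsection{Semistable surfaces and Frobenius}\label{semi}
Let $p\ge5$, let $k$ be a finite field of characteristic $p$ or $\bar\F_p$, and put $R=W(k)$ and $K=R[1/p]$. Let $\sigma$ be the Frobenius of $R$. Consider an elliptic surface $\pi:X\to C$ with $X$ and $C$ smooth and projective over $R$, and a disjoint union $\Sigma$ of sections of $C$. We call it \emph{semistable} if $\pi$ is smooth over $S=C-\Sigma$ and each fiber over $\Sigma$ is smooth or a N\'eron polygon. We require at least one polygon whose number of sides is prime to $p$.

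Let $(\H,\nabla)$ be the relative logarithmic $H^1_{\mathrm{dR}}$, and $\w\subset\H$ the Hodge bundle. Put
$$\Omega=\Omega^1_{C/R}(\log\Sigma),\qquad \N=\w\ot\Omega,\qquad d=\deg\w\ge1 .$$
The Kodaira--Spencer map $\w\to\w^{-1}\ot\Omega$ is nonzero modulo $p$. Put $M=\mathbb H^1(C,\H\to\H\ot\Omega)$. We use the following comparison theorem.

\begin{thm}[\cite{Fa}, Theorems 5.3 and 6.2; \cite{BC}]\label{comp}
The representation $H^1_\et(S_{\bar K},R^1\pi_*\Q_p)$ is crystalline. Its filtered $\varphi$-module is $M[1/p]=H^1_{\mathrm{rig}}(S_k,\H)$, compatibly with automorphisms. Here $F^2M[1/p]=H^0(C,\N)[1/p]$.
\end{thm}

We recall the formula for $\varphi$. Cover the formal completion of $C$ by affine opens $U_0$ and $U_1$, where $U_0$ misses $\Sigma$ and has an invertible \'etale coordinate $z$. Choose logarithmic lifts $F_0,F_1$ of Frobenius. They give semilinear endomorphisms $\varphi_0,\varphi_1$ of the de Rham complex on $U_0,U_1$. One has $\varphi_a(\w)\subset p\H$, and $\det\varphi_a$ on $\H$ is $p$ times a unit. On $U_0\cap U_1$ write $F_1(z)=F_0(z)\exp(p\delta)$ and put
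\begin{equation}\label{h}
h\Bigl(m\,\frac{dz}z\Bigr)=\sum_{j\ge0}\frac{(p\delta)^{j+1}}{(j+1)!}\,\varphi_0\bigl(\nabla_{z\,d/dz}^{\,j}\,m\bigr).
\end{equation}
For a global form $w$, the class $\varphi[w]$ is represented by the \v Cech cocycle $(\varphi_0w,\varphi_1w;hw)$.

\subsection{The divided Frobenius modulo $p$}\label{psi}
On $\N$, the three maps $\varphi_0,\varphi_1,h$ are divisible by $p^2$. Let $\psi_0,\psi_1,\psi_{01}$ be the quotients modulo $p$. Each satisfies $\psi(fw)=f^p\psi(w)$. Indeed, the terms with $j\ge2$ in \eqref{h} vanish modulo $p^3$, and the Leibniz term for $j=1$ contains the factor $\varphi_0(m)\in p\H$.

Let $L$ be a line bundle on $C_k$ and $B$ a divisor supported on $\Sigma$. Give $L^p$ the connection for which $p$-th powers are horizontal, and put
$$\DR(L,B)=[\,\H\ot L^p(B)\longrightarrow\H\ot\Omega\ot L^p(B)\,].$$
For $B\ge0$, the rules $w\ot l\mapsto\psi(w)\ot l^p$ define a $p$-linear map
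$$\Psi:H^0(C_k,\N\ot L)\longrightarrow\mathbb H^1(\DR(L,B)).$$
It is functorial in $L$ and compatible with enlarging $B$.

\begin{lem}\label{inj}
$(1)$ If $\deg L^p(B)<d$, then $\mathbb H^0(\DR(L,B))=0$ and $H^0(\N\ot L^p(B))$ injects into $\mathbb H^1(\DR(L,B))$.

$(2)$ The map $\Psi$ is injective.
\end{lem}
\begin{proof}
(1) Let $\nu$ be a global section of $\H\ot L^p(B)$ such that $\nabla\nu$ lies in $\N\ot L^p(B)$. The image of $\nu$ in $\w^{-1}\ot L^p(B)$ vanishes, since this bundle has negative degree. So $\nu$ is a section of $\w\ot L^p(B)$ killed by the Kodaira--Spencer map, and $\nu=0$.

(2) Take a local basis $e,\eta$ of $\H$ with $e\in\w$. Modulo $p$, the sections $v_1=\varphi_0(e)/p$ and $v_2=\varphi_0(\eta)$ form a basis, $v_2$ is horizontal, and $v_1$ is horizontal modulo $v_2$. Put $\xi=F_0^*(dz/z)/p$. Then $\psi_0(fe\,dz/z)=f^pv_1\xi$. If this is exact at the generic point, so is $f^p\xi$. The Cartier operator sends $f^p\xi$ to $f\,dz/z$, so $f=0$.
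\end{proof}

Taking $L=\O$ and $B=0$ in (1), we see that $M$ is torsion free.

\section{Theorem A and the module $\Phi$}
In this section and the next, $k$ is finite. Let $\pi_R:X_R\to C_R$ be an elliptic surface satisfying condition (Rat) of \cite{A1}, \S2.3. Thus its multiplicative fibers lie over disjoint sections $P_1,\dots,P_s$ and are split, of types $I_{r_1},\dots,I_{r_s}$. Assume $s\ge1$ and $p\nmid6r_1\cdots r_s$. Additive fibers are allowed. Put $\vg=\vg(X_R,\Omega^2_{X_R/R}(\log D_R))$.

Over an unramified extension $R_i$ of $R$ there is a parameter $q_i$ at $P_i$ for which the surface is the Tate curve of period $q_i^{r_i}$. Choose a $\Z_p$-basis $(\zeta_j)$ of $R_i$ consisting of roots of unity. Expand $w\in\vg$ as
$$w=f_i\,\frac{dq_i}{q_i}\frac{du}u,\qquad
f_i=c_0+\sum_{m\ge1}\sum_ja_m^{(j)}\frac{\zeta_jq_i^m}{1-\zeta_jq_i^m},\qquad a_m^{(j)}\in\Z_p .$$
The module $\Phi=\Phi(X_R,D_R)_{\Z_p}$ of \cite{A1} consists of those $w$ for which $c_0\in\Z_p$ and $a_m^{(j)}\in m^2\Z_p$ for all $m,j$ at every $P_i$. The space $\Phi_{\F_p}\subset\F_p^s$ is the reduction of its module of residues. Put $\theta=q_i\,d/dq_i$.

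\begin{lem}\label{lambert}
The condition at $P_i$ is equivalent to
\begin{equation}\label{cong}
f_i^\sigma(q_i^p)-f_i(q_i)\in\theta^2R_i[[q_i]].
\end{equation}
\end{lem}
\begin{proof}
We have
$$f_i(q_i)-f_i^\sigma(q_i^p)=c_0-\sigma c_0+\sum_{m,j}\sum_{p\nmid l}a_m^{(j)}\zeta_j^lq_i^{ml}.$$
The coefficient of $q_i^m$ is $\sum_ja_m^{(j)}\zeta_j$ plus terms involving indices $m'<m$ with the same $p$-adic valuation as $m$. The claim follows by induction on $m$.
\end{proof}

Let $Y\subset C_k$ be a dense affine open over which $\pi$ is smooth. Then $\H$ is an overconvergent $F$-isocrystal on $Y$. The space $M_Y=H^1_{\mathrm{rig}}(Y,\H)$ is finite dimensional and $\varphi$ is bijective on it \cite{Ke2}. Let $M_Y^0$ be its part of slope zero. Each $w\in\vg[1/p]$ has a class $[w]\in M_Y$.

\begin{thmA}
For $w\in\vg[1/p]$ the following are equivalent.
\begin{enumerate}
\item[(a)] $w\in\Phi\ot\Q_p$.
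\item[(b)] For one index $i$, some nonzero integer multiple of $w$ satisfies \eqref{cong}.
\item[(c)] $(\varphi-p^2)[w]\in M_Y^0$.
\end{enumerate}
\end{thmA}

\begin{cor}\label{galois}
Suppose that $X_R$ is semistable, with $\Sigma=\{P_1,\dots,P_s\}$.

$(1)$ There is an isomorphism \eqref{exact}, under which $V(2)^{G_K}$ corresponds to the forms with $\varphi[w]=p^2[w]$. In particular, the second inequality in \eqref{AS} is an equality if $V^I=0$.

$(2)$ The quotient $\vg/\Phi$ is torsion free.
\end{cor}

\section{Proof of Theorem A}
The implication (a)$\Rightarrow$(b) is Lemma \ref{lambert}. Shrinking $Y$ induces an injection on $M_Y$, so it does not affect (c).

\subsection{Expansion at a cusp}
Fix $i$, and let $\O_{\mathcal E}$ be the $p$-adic completion of $R_i((q_i))$. On the Tate curve, $\H$ has a basis $e=du/u$, $\eta$ with
$$\nabla e=\eta\,\frac{dq_i}{q_i},\qquad\nabla\eta=0,\qquad\varphi e=pe,\qquad\varphi\eta=\eta$$
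for the lift $q_i\mapsto q_i^p$ (\cite{K1}, Appendix 2; \cite{Sc}). Since
$$\nabla(ae+b\eta)=\bigl((\theta a)e+(a+\theta b)\eta\bigr)\,dq_i/q_i,$$
we obtain
$$H^0(\O_{\mathcal E},\H)=R_i\eta,\qquad H^1(\O_{\mathcal E},\H)=\O_{\mathcal E}/\theta^2\O_{\mathcal E},$$
where $f$ stands for the class of $fe\,dq_i/q_i$. Frobenius acts on $H^1$ by $f\mapsto p^2f^\sigma(q_i^p)$. Its action on cohomology does not depend on the lift. Restriction therefore gives a $\varphi$-equivariant map
$$\varepsilon:M_Y\longrightarrow(\O_{\mathcal E}/\theta^2\O_{\mathcal E})[1/p],$$
which sends $(\varphi/p^2-1)[w]$ to the class of the left side of \eqref{cong}.

\subsection{Proof that (c) implies (a)}\label{ca}
Taking coefficients maps $\O_{\mathcal E}/\theta^2\O_{\mathcal E}$ to $T=\prod_{m\in\Z}R_i/m^2R_i$. The image of $\varphi^r$ lands in $p^{2r}T$, and $\bigcap_rp^{2r}T=0$.

Choose a row $v$ of forms representing a basis of $M_Y^0$, such that $\varphi v=vQ+\nabla\mu$ with $Q$ invertible over $R$. After scaling, $v$ and $\mu$ are integral. Then the image of $v$ in $T$ lies in $p^{2r}T$ for every $r$, so it is zero. Hence (c) implies that a multiple of the left side of \eqref{cong} vanishes in $T$. For a power series, this means that it lies in $\theta^2R_i[[q_i]]$. As $i$ was arbitrary, (a) follows.

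\subsection{Proof that (b) implies (c)}
It suffices to prove that $\ker\varepsilon\subset M_Y^0$.

Let $t$ be a local parameter at $P_i$. Shrink $Y$ so that $t$ is an invertible \'etale coordinate, $\w$ and $\H$ are free, and the Kodaira--Spencer map is an isomorphism. The last requirement can be met because $p\nmid r_i$. Let $\O_Y\subset\O_{\mathcal E}$ denote the $p$-adically complete coordinate ring of the lift of $Y$. On both rings we now use the lift $t\mapsto t^p$.

The quotient $\O_{\mathcal E}/\O_Y$ is torsion free and $p$-adically separated. Let $Z$ be the module of horizontal elements of $\H\ot(\O_{\mathcal E}/\O_Y)$, with the $p$-adic norm.

\begin{lem}\label{iso}
Frobenius acts on $Z$ as an isometry.
\end{lem}
\begin{proof}
Let $k_i$ be the residue field of $R_i$. If $x\in k_i((t))$ and $x^p\in k[Y]$, then $x^p$ has derivative zero, so it is a $p$-th power in $k[Y]$. Thus Frobenius is injective on $k_i((t))/k[Y]$.

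Take a basis $e',\eta'$ of $\H$ with $e'\in\w$. Suppose that $z=ae'+b\eta'\in Z$ and $\varphi z\equiv0\pmod p$. Since $\varphi(e')/p$ and $\varphi(\eta')$ form a basis, we get $b\equiv0$. The $\eta'$-component of $\nabla z=0$ then shows that the Kodaira--Spencer map kills $a$ modulo $p$. So $z\equiv0$.
\end{proof}

Suppose that $\ker\varepsilon$ has a nonzero isoclinic part of slope different from zero. Represent a basis of it by a row $v$ of overconvergent forms. Then
$$\varphi v=vQ+\nabla\mu,\qquad v=\nabla\nu,$$
where $Q$ is an invertible matrix over $K$, $\mu$ is overconvergent, and $\nu$ has entries in $\H\ot\O_{\mathcal E}[1/p]$. Put $Q_r=Q\,\sigma(Q)\cdots\sigma^{r-1}(Q)$. Either $Q_r\to0$ or $Q_r^{-1}\to0$.

The row $\varphi\nu-\nu Q-\mu$ is horizontal. So it equals $\eta y$ for a row $y$ over $R_i[1/p]$. The $\Q_p$-linear map $x\mapsto\sigma(x)-xQ$ on such rows is injective, because $\sigma(x)=xQ$ implies $\sigma^r(x)=xQ_r$. It is therefore bijective. After adding a suitable $\eta x$ to $\nu$, we have
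\begin{equation}\label{nu}
\varphi\nu=\nu Q+\mu .
\end{equation}
The image $\bar\nu$ of $\nu$ has entries in $Z[1/p]$ and satisfies $\varphi^r\bar\nu=\bar\nu Q_r$. Lemma \ref{iso} forces $\bar\nu=0$. Hence $\nu$ has entries in $\H\ot\O_Y[1/p]$.

Form an extension of overconvergent $F$-isocrystals by adjoining to $\H$ a row of basis vectors $\epsilon$ with $\nabla\epsilon=v$ and $\varphi\epsilon=\epsilon Q+\mu$. By \eqref{nu}, the row $\epsilon-\nu$ splits this extension in the category of convergent $F$-isocrystals. Kedlaya \cite{Ke1} proved that on a smooth variety the functor from overconvergent to convergent $F$-isocrystals is fully faithful. So $\nu$ is overconvergent, and $v$ represents zero in $M_Y$. This contradiction proves Theorem A. \qed

\subsection{Proof of Corollary \ref{galois}}
The space $M[1/p]$ injects into $M_Y$, so we may read (c) in it. Let $M^0$ be its part of slope zero. By Leray, $V$ is the direct sum of $\Q_p(-1)$ and the representation in Theorem \ref{comp}.

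The Hodge numbers of $M[1/p]$ are nonnegative. Weak admissibility therefore gives $F^1\cap M^0=0$, and shows that $M^0$ is an admissible subobject. The corresponding subrepresentation is unramified, and it contains every unramified one. So it is $V^I$. It follows that
$$\bigl((V/V^I)(2)\bigr)^{G_K}=\{w\in F^2M[1/p]:(\varphi-p^2)w\in M^0\}.$$
Theorem A now gives (1).

For (2), let $w\in\vg\cap(\Phi\ot\Q_p)$. By \S\ref{psi}, the class $x=(\varphi/p^2-1)[w]$ lies in $M$. It lies in the lattice $M\cap M^0$, on which $\varphi$ is bijective. Thus $x\in\varphi^rM$ for all $r$, and its image in $T$ is zero. A change of Frobenius lift changes $\varphi(w)/p^2$ by $\nabla(hw/p^2)$, with $hw/p^2$ integral. So this image is the left side of \eqref{cong}, and $w\in\Phi$. \qed

\section{Theorem B and chains of forms}
\begin{thmB}
Let $X\to C$ be a non-isotrivial elliptic surface over $\C$ with a section, and let $\Sigma\subset C$ be finite. Let $C'$ range over the connected finite abelian covers of $C$ unramified outside $\Sigma$. Then $\dim\Lambda(X')$ is bounded. Equivalently, all these spaces are contained in $\Lambda(X'_0)$ for a single such cover $C'_0$.
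\end{thmB}

The proof shows that a character of large order cannot occur in $\Lambda(X')$. Such a character would produce many solutions of the Frobenius equation modulo $p$, and we bound these solutions.

Keep the setting of \S\ref{semi} with $k=\bar\F_p$. Let $g$ be the genus of $C$, and put
$$b=\sharp\Sigma,\qquad\ell=\deg\N+1 .$$
A \emph{weighted bundle} is a pair $(L,A)$, where $L$ is a line bundle on $C_k$ and $A$ is a real divisor supported on $\Sigma$ with $\deg L+\deg A=0$. Put
$$L_r=L^{p^r}(\fl{p^rA}),\qquad B_r=\fl{p^{r+1}A}-p\fl{p^rA}\ge0 .$$
Then $L_{r+1}=L_r^p(B_r)$ and $-b<\deg L_r\le0$. A \emph{chain of length} $m$ is a sequence $w_r\in H^0(\N\ot L_r)$, $0\le r\le m$, such that
$$\Psi(w_r)=[w_{r+1}]\quad\text{in }\mathbb H^1(\DR(L_r,B_r))\qquad(0\le r<m).$$

By Lemma \ref{inj}, any one term determines the chain. Through $w_0$, the chains of length $m$ form a subspace of $H^0(\N\ot L_0)$, which has dimension at most $\ell$. This subspace depends only on $L$ and $\fl{p^mA}$. The pairs $(L,A)$ and $(L(\fl A),A-\fl A)$ have the same chains.

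Let $\chi$ be a character of $\pi_1(S_{\bar K})$ of order $n$ prime to $p$. The associated cyclic cover extends to a tame cover $f:C'\to C$, with $C'$ smooth over $R$ (\cite{SGA}, Expos\'e XIII). The base change has a semistable model $X'$, whose de Rham bundle is $f^*\H$. Write
$$f_*\O_{C'}=\bigoplus_{a\in\Z/n}L(a)$$
for the decomposition according to the characters $\chi^a$. At $P\in\Sigma$, the bundle $L(a)$ is generated, \'etale locally, by $z_P^{\alpha_P(a)}$, where $z_P$ is a local parameter and $0\le\alpha_P(a)<1$. Put $A(a)=\sum_P\alpha_P(a)P$. With a bar denoting reduction modulo $p$, the pair $(\bar L(a),A(a))$ is a weighted bundle. Its $r$-th bundle is $\bar L(p^ra)$.

\begin{prop}\label{exist}
If $\chi$ occurs in $\Lambda(X'_{\bar K})$, then for every $a\in(\Z/n)^*$ the pair $(\bar L(a),A(a))$ has nonzero chains of all lengths.
\end{prop}

\begin{prop}\label{weights}
Assume $p\ge(2\ell+1)(b+1)$. Let $(L,A)$ be a weighted bundle. Let $\Delta$ be a real divisor of degree zero, supported on $\Sigma$, whose positive part has degree one. Then there is an open interval of length $p^{-\ell}/(2b+2)$ such that, for all $x$ in it, $(L,A+x\Delta)$ has no nonzero chain of length $\ell$.
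\end{prop}

\begin{prop}\label{bundles}
Assume $p>4g\ell$, and fix $A$. There are at most $g!\,(4p^{2\ell})^g$ isomorphism classes of $L$ for which $(L,A)$ is a weighted bundle with a nonzero chain of length $\ell$.
\end{prop}

\section{Proof of Theorem B}
\subsection{Proof of Proposition \ref{exist}}
Let $V'$ be the representation of Theorem \ref{comp} for $X'$. By \S\ref{dlog}, $\Lambda(X'_{\bar K})\ot\Q_p$ embeds in $V'(2)$. It is fixed by an open subgroup of $G_K$, because each $K_2$-class is defined over a finite extension. The vectors fixed by some open subgroup form a crystalline representation with finite image. Such a representation is unramified, and hence trivial since $k=\bar\F_p$.

A representation over $\Q$ that contains $\chi$ contains $\chi^a$ for all $a\in(\Z/n)^*$. Theorem \ref{comp} therefore gives, for each such $a$, a form $w\in H^0(C',f^*\N)$ with $\varphi[w]=p^2[w]$ and nonzero component $w(a)\in H^0(C,\N\ot L(a))$.

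The lifts $F_0,F_1$ extend uniquely to the cover, so they commute with its Galois group. They send $L(a)$ to $L(pa)$, by the $p$-th power map modulo $p$. As the cohomology is torsion free, we have
$$(\varphi/p^2)[w(p^ra)]=[w(p^{r+1}a)]$$
integrally. Divide the forms $w(p^ra)$, $r\ge0$, by the largest power of $p$ dividing all of them, and reduce modulo $p$. By the $p$-linearity of $\psi_0,\psi_1,\psi_{01}$ on $C'$, the result is an infinite chain. One of its terms is nonzero, so all are. \qed

\subsection{Proof of Proposition \ref{weights}}
Put $c=1/(2b+2)$. Every coefficient of $\Delta$ has absolute value at most one. So on an interval of length $p^{-r}/2$, the divisor $\fl{p^r(A+x\Delta)}$ jumps at no more than $b$ points. It is thus constant on an open subinterval of length $cp^{-r}$.

We construct open intervals $I_r$ of length $cp^{-r}$, for $0\le r\le\ell$, on which $\fl{p^r(A+x\Delta)}$ is constant and the chains of length $r$ have dimension at most $\ell-r$. The preceding remark gives $I_0$.

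Given $I_r$, the assumption on $p$ lets us place in it $2\ell+1$ consecutive intervals of length $p^{-r-1}/2$. In the $j$-th one, $0\le j\le2\ell$, choose an open subinterval $J_j$ of length $cp^{-r-1}$ on which $E_j=\fl{p^{r+1}(A+x\Delta)}$ is constant. Choose $x_j\in J_j$, and put $L'=L^{p^{r+1}}$. Taking maxima and minima coefficientwise, we have
\begin{align}
\deg L'(\max(E_j,E_{j+1}))&\le p^{r+1}(x_{j+1}-x_j)<1\le d,\label{max}\\
\deg L'(\min(E_0,E_{2\ell}))&\le-p^{r+1}(x_{2\ell}-x_0)\le-\ell+\tfrac12<-\deg\N.\label{min}
\end{align}

Suppose that a chain $(w_0,\dots,w_r)$ extends over every $J_j$, say by $v_j\in H^0(\N\ot L'(E_j))$. Both $v_j$ and $v_{j+1}$ represent $\Psi(w_r)$ in the complex attached to $\max(E_j,E_{j+1})$. By \eqref{max} and Lemma \ref{inj}(1), they are equal as rational sections. So $v_0=v_{2\ell}$ is a section of $\N\ot L'(\min(E_0,E_{2\ell}))$, and it vanishes by \eqref{min}. The chain is then zero.

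Consequently the dimension drops on some $J_j$, unless it is already zero. Take this $J_j$ as $I_{r+1}$. The interval $I_\ell$ has the required property. \qed

\subsection{Proof of Proposition \ref{bundles}}
We may assume $g\ge1$. Let $J=\mathrm{Pic}^{-\deg A}(C_k)$, and let $\Theta$ be the numerical class of its theta divisor. Let $\cP$ be the Poincar\'e bundle on $C_k\times J$, normalized to be trivial over one point of $C_k$. Put
$$\cP_r=\cP^{p^r}(\fl{p^rA}),\qquad\G_r=\mathrm{pr}_{J*}(\N\ot\cP_r).$$
For $r\ge1$, let $\M_r$ be the relative $\mathbb H^1$ of $\DR(\cP_{r-1},B_{r-1})$.

Since $-b<\deg L_r\le0$, we have $H^1(\N\ot L_r)=0$ and $H^0(\w^{-1}\ot L_r)=0$. The Kodaira--Spencer map is injective with torsion cokernel $\mathcal T$. So each graded piece of the Hodge filtration has cohomology only in degree one. It follows that $\G_r$ and $\M_r$ are vector bundles compatible with base change, and that $\M_r$ is filtered by subbundles with quotients
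\begin{equation}\label{pieces}
\G_r,\qquad\mathrm{pr}_{J*}(\mathcal T\ot\cP_r),\qquad R^1\mathrm{pr}_{J*}(\w^{-1}\ot\cP_r).
\end{equation}

Let $F$ be the absolute Frobenius of $J$. The formulas of \S\ref{psi} give linear maps $\Psi:F^*\G_r\to\M_{r+1}$, injective on every fiber. The chains of length $m$ for $L$ correspond to the kernel, at the point $L$, of
$$\A_m=\bigoplus_{r=0}^m(F^{m-r})^*\G_r\ \longrightarrow\ \B_m=\bigoplus_{r=1}^m(F^{m-r})^*\M_r,\qquad
(w_r)\mapsto(\Psi w_{r-1}-w_r).$$

Let $\gamma:\Gamma\to J$ be a nonconstant map from a smooth projective curve, and put $H=\deg\gamma^*\Theta>0$.

\begin{lem}\label{slopes}
$(1)$ $\deg\gamma^*\G_r=-p^{2r}H$.

$(2)$ Every nonzero subsheaf of $\gamma^*\G_r$ has degree at most $-p^{2r}H/(g\ell)$.

$(3)$ Every subsheaf of $\gamma^*\M_r$ has degree at most $p^{2r}H$.
\end{lem}
\begin{proof}
(1) By Riemann--Roch, the direct image of a normalized Poincar\'e bundle with vanishing $H^1$ has first Chern class $-\Theta$. The map $L\mapsto L_r$ is multiplication by $p^r$ up to translation, so it multiplies $\Theta$ by $p^{2r}$.

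(2) First let $\mathcal D$ be a subsheaf of rank one. It gives an effective divisor on $C_k\times\Gamma$ in the class of $\N\ot\cP_r\ot\mathcal D^{-1}$. This divisor has intersection number $-\deg\mathcal D$ with $\{P\}\times\Gamma$. We may replace $\Gamma$ by a finite cover, which scales both sides of the claim equally. The divisor is then a sum of fibers $C_k\times\{x\}$ and of graphs of maps $f_1,\dots,f_\nu:\Gamma\to C_k$, where $\nu\le\deg\N<\ell$. Hence $\sum\deg f_j\le-\deg\mathcal D$.

On maps from $\Gamma$ to the Jacobian, $q(f)=\deg f^*\Theta$ is a nonnegative quadratic form, and $q(f_j)=g\deg f_j$. Therefore
$$p^{2r}H=q\Bigl(\sum f_j\Bigr)\le\nu\sum q(f_j)\le-g\ell\deg\mathcal D .$$
In general, a bundle of slope $\mu$ on $\Gamma$ has a line subsheaf of degree at least $\mu-g(\Gamma)$. Apply this and the rank one case to its iterated Frobenius pull-backs. In the limit we get $\mu\le-p^{2r}H/(g\ell)$.

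(3) We use \eqref{pieces}. Subsheaves of the first piece have degree at most zero. The same holds for the second, which is an iterated extension of line bundles of degree zero. The third is dual to the pull-back of $\mathrm{pr}_{J*}(\w\ot\Omega^1_{C_k}\ot\cP_r^{-1})$. That bundle has degree $-p^{2r}H$, and evaluation at enough points of $C_k$ embeds it in a sum of line bundles of degree zero. So all quotients of the third piece have nonnegative degree, and its subsheaves have degree at most $p^{2r}H$.
\end{proof}

The lemma applies also to Frobenius pull-backs, each of which multiplies $H$ by $p$. Hence $\deg\gamma^*\A_m\ge-2p^{2m}H$, while subsheaves of $\gamma^*\B_m$ have degree at most $2p^{2m}H$. The kernel $\mathcal Z_m$ of $\gamma^*\A_m\to\gamma^*\B_m$ therefore satisfies
$$\deg\mathcal Z_m\ge-4p^{2m}H .$$

Forgetting the last term embeds $\mathcal Z_{m+1}$ in $F^*\mathcal Z_m$. Suppose that their ranks are equal and positive. Then $\Psi$ maps $F^*\mathcal Z_m$ injectively into $\gamma^*\G_{m+1}$: this holds generically, and $\G_{m+1}$ is a subbundle of $\M_{m+1}$. Lemma \ref{slopes}(2) gives
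$$-4p^{2m+1}H\le\deg F^*\mathcal Z_m\le-p^{2m+2}H/(g\ell),$$
contrary to $p>4g\ell$. So the ranks strictly decrease until they vanish, and $\mathcal Z_\ell=0$.

Thus $\gamma^*\A_\ell$ is a subsheaf of $\gamma^*\B_\ell$, of colength at most $4p^{2\ell}H$ in its saturation. This colength is the total order of vanishing of the ideal of maximal minors. Let $W\subset J$ be a finite set of points with nonzero chains of length $\ell$. All these minors vanish on $W$. Taking for $\Gamma$ the normalization of any irreducible curve $\Gamma_0\subset J$, we obtain
$$\sum_{y\in W}\mathrm{mult}_y\Gamma_0\le4p^{2\ell}\,\Theta\cdot\Gamma_0 .$$
So $4p^{2\ell}\Theta-\sum_{y\in W}E_y$ is nef on the blow-up of $J$ along $W$, where the $E_y$ are the exceptional divisors. By Kleiman's theorem \cite{Kl}, a nef divisor has nonnegative top self-intersection. Here that number is $g!\,(4p^{2\ell})^g-\sharp W$. \qed

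\subsection{End of the proof}
Pull-back is injective on $\Lambda$, and abelian covers remain abelian after base change. So we may replace $C$ by a finite cover over which $X$ is semistable, and enlarge $\Sigma$ to contain the singular locus. There are finitely many characters of $\pi_1(C-\Sigma)$ of each order. By \S\ref{dlog}, it suffices to show that a character $\chi$ of large order $n$ does not occur in $\Lambda(X')$ for its cyclic cover. Suppose that it does.

\medskip\noindent\emph{Choice of $p$.}
Spread out $(X,C,\Sigma)$ over a subring of $\C$ that is smooth and of finite type over $\Z$. For every large $p$, this ring embeds in $R=W(\bar\F_p)$. To see this, take a point modulo $p$ and lift \'etale coordinates to algebraically independent elements. Extend the embedding to an isomorphism $\C\cong\bar K$. We are then in the setting of \S5, with $g,b,\ell$ independent of $p$.

Fix a small $\kappa>0$, depending only on $g,b,\ell$. At most $1/\kappa$ primes in $[n^\kappa,2n^\kappa]$ divide $n$. For large $n$ we can therefore choose $p\nmid n$ in this interval, and all the preceding lower bounds on $p$ hold.

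\medskip\noindent\emph{Two close conjugates.}
There are at most $bp^{b\ell}$ possibilities for the pair $(\deg\bar L(a),\fl{p^\ell A(a)})$. By Propositions \ref{exist} and \ref{bundles}, the bundles $\bar L(a)$, $a\in(\Z/n)^*$, fall into at most
$$bp^{b\ell}\,g!\,(4p^{2\ell})^g\le n^{1/4}$$
isomorphism classes, provided $\kappa$ is small. Divide $[0,1)^\Sigma$ into at most $n^{1/2}$ cubes of side $O(n^{-1/(2b)})$. Since $\sharp(\Z/n)^*>n^{3/4}$, there are distinct units $a,a'$ with
$$\bar L(a)\cong\bar L(a'),\qquad\Delta_0:=A(a')-A(a)=O(n^{-1/(2b)}).$$

The divisor $\Delta_0$ has degree zero. It is nonzero. Otherwise $\chi^{a'-a}$ would be a nontrivial unramified character, and $L(a')\ot L(a)^{-1}$ would be a nontrivial torsion bundle of order prime to $p$ with trivial reduction, which is impossible.

For $j\in\Z$ put $a_j=a+j(a'-a)$. Comparison of local generators gives
$$L(a_j)\cong L(a)\ot\bigl(L(a')\ot L(a)^{-1}\bigr)^j\bigl(\fl{A(a)+j\Delta_0}\bigr),$$
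and $A(a_j)$ is the fractional part of $A(a)+j\Delta_0$. So $(\bar L(a_j),A(a_j))$ has the same chains as $(\bar L(a),A(a)+j\Delta_0)$.

\medskip\noindent\emph{The contradiction.}
Apply Proposition \ref{weights} to the normalized multiple of $\Delta_0$. If $\kappa$ is small, it yields at least $n^{1/(4b)}$ consecutive integers $j$ for which there is no nonzero chain of length $\ell$.

Let $v$ be the number of prime divisors of $n$. By inclusion and exclusion, among $N$ consecutive integers $j$ at least $2^{-v}N-2^v$ make $a_j$ prime to $n$. Since $2^v=n^{o(1)}$, one of our $a_j$ is a unit. This contradicts Proposition \ref{exist} and proves Theorem B. \qed

\section{Example: the surfaces $Y^2=X^3+X^2+t^n$}
After rescaling $t$, we write the surface $X_n$ as
$$Y^2=X^3+X^2-\tfrac4{27}z,\qquad z=u^n .$$
Its multiplicative fibers lie over $u=0$ and $u^n=1$. The form $\alpha=dX/Y$ has periods $O(|z|^{-1/6})$ at infinity. Put
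$$w_a=\frac{u^a}{1-u^n}\,\frac{du}u\wedge\alpha .$$
We label eigenspaces of $\mu_n$ by the exponent of $u$. The basis in \cite{A1}, \S9.1.2, shows that $w_a$ spans the $a$-th eigenspace of logarithmic $2$-forms for $n/6<a<n$.

\subsection{The rank for every $n$}
\begin{thm}\label{rank}
We have $\dim\Lambda(X_n)=2$ if $6\nmid n$, and $\dim\Lambda(X_n)=4$ if $6\mid n$.
\end{thm}
\begin{proof}
The residue space $\Q^{n+1}$ is the sum of the trivial and the regular representation of $\mu_n$. The two symbols of \cite{A1}, Theorem 9.1, are defined for every $n$ and span its invariant part. It remains to decide, for each $n>1$, whether the faithful characters occur in $\Lambda(X_n)$.

Let $n=6$. The surface is rational, so $K_1(X_6)^{(2)}=\C^*\ot\mathrm{NS}(X_6)_\Q$. By \cite{A1}, Lemma 9.3, the cokernel of $\Lambda(X_6)\to\Q^7$ embeds equivariantly in $\C^*\ot\mathrm{MW}(X_6)_\Q$. The Shioda--Tate formula gives Mordell--Weil ranks $0,1,2,3$ for $X_1,X_2,X_3,X_6$. So no faithful character occurs in $\mathrm{MW}(X_6)_\Q$, and both occur in $\Lambda(X_6)$.

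Now let $n\ne1,6$, and suppose that the faithful characters occur. Choose $a$ prime to $n$ with $x=a/n\in(1/6,5/6)$. One may take $a=1$ for $n=2$, and otherwise the largest integer below $n/2$ that is prime to $n$. The space $\Lambda(X_n)\ot\C$ is stable under complex conjugation in cohomology, so $\overline{[w_a]}=c\,[w_{n-a}]$. On the torus around the node over $u=1$, both forms have the same period $\pm(2\pi i)(2\pi)/n$. Hence $c=-1$.

Let $2\pi i\,\varpi(z)$ be the period of $\alpha$ on the cycle vanishing at $z=0$, with $\varpi(0)=1$. It has real Taylor coefficients. Its continuation along the negative axis is real and nowhere zero, hence positive. Integrate over the chain swept out by this cycle above the ray $\arg u=\pi/n$. For $w_a$ we get
$$P_a=\frac{2\pi i}n\,e^{\pi ix}I(x),\qquad I(x)=\int_0^\infty\frac{y^{x-1}\varpi(-y)}{1+y}\,dy>0 .$$

These integrals are periods of cohomology classes. Indeed, on the $z$-line the local monodromies of $R^1\pi_*\C\ot z^x$ at $0$ and $\infty$ have no eigenvalue $1$, because $x\ne0,\frac16,\frac56$. So the truncated chain can be closed up by twisted cycles over a small and a large circle. Their contributions tend to zero, by the decay of the integrand at both ends. The cycles obtained for $x$ and $1-x$ are complex conjugate. Hence $\overline{P_a}=-P_{n-a}$, that is, $I(x)+I(1-x)=0$. This is impossible.
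\end{proof}

\subsection{The two gaps}
Let $n=6d$, and let $p\equiv1$ modulo both $4$ and $n$. Then $X_n$ is semistable over $R=\Z_p$, satisfies (Rat), and has $\deg\w=d$. Put $\tau=\dim V(2)^{G_{\Q_p}}$.

\begin{thm}\label{gaps}
$(1)$ We have $\tau\ge d+3$, $\rank\Phi\ge2d+2$ and $\dim\Phi_{\F_p}\ge d+3$. For $d\ge2$ and all sufficiently large such $p$, the surface $X_n$ is a counterexample to Conjectures 3.7 and 6.3 of \cite{A1}.

$(2)$ If $p\equiv1\pmod{12}$ and $n=p-1$, then $\rank\Phi-\tau\ge\fl{(d-1)/2}$.
\end{thm}
\begin{proof}
(1) The space $M[1/p]$ has dimension $2n-2$, and $F^2$ has dimension $n+d$. The residue map onto $\Q_p^{n+1}$ has a kernel $M'$ of dimension $n-3$. Frobenius acts on residues by $p^2$, so $\varphi-p^2$ maps $F^2$ into $M'$. Thus $\tau\ge d+3$.

Each eigenspace $M(a)$ of $M[1/p]$ is stable under $\varphi$. It has dimension at most two, being contained in the $H^1$ of a rank two local system on the line minus three points. The holomorphic $2$-forms have characters $1,\dots,d-1$. By duality, $\mathrm{Gr}^0_F$ has the characters $5d<a<n$.

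For these $d-1$ values of $a$, the space $M(a)$ has Hodge numbers $0$ and $2$, and its residue quotient has slope two. By weak admissibility, $M'\cap M(a)$ has slope zero. Theorem A now gives $w_a\in\Phi\ot\Q_p$, and also
$$\rank\Phi\ge(n+d)-\bigl(n-3-(d-1)\bigr)=2d+2 .$$
By Corollary \ref{galois}(2), $\Phi/p$ injects into $\vg/p$. The residue map on $\vg/p$ has a kernel of dimension $d-1$. So $\dim\Phi_{\F_p}\ge d+3$.

For $d\ge2$ these numbers exceed $\dim\Lambda(X_n)=4$. Conjecture 6.3 is stated under further hypotheses: $H^3_\et(X_{\bar F},\Z_p)$ is torsion free and $H^2_\et(X_{\bar F},\Z/p(2))^{G_F}=0$, where we may take $F=\Q(\mu_n,\sqrt{-1})$. They hold for almost all $p$. Indeed, the integral cohomology has no $p$-torsion for almost all $p$. Moreover, at a fixed place of good reduction, the Weil conjectures show that $\det(1-\mathrm{Frob}\mid H^2(\Q_p(2)))$ is a nonzero rational number independent of $p$.

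(2) By Corollary \ref{galois}(1), it suffices to show that $[w_a]$ and $[w_{a+1}]$ are not both fixed by $\varphi/p^2$ when $5d<a<n-1$. Suppose that they are. Modulo $p$ we then have $\Psi(w_a)=[w_a]$ and $\Psi(w_{a+1})=[w_{a+1}]$.

Apply the functoriality of $\Psi$ to the two sections $1$ and $u$ of $\O(\infty)$. Since $w_{a+1}=uw_a$, we get $[u^pw_a]=[uw_a]$ in $\mathbb H^1(\DR(\O(\infty),0))$. Thus
$$(u^p-u)\,w_a=\nabla\nu,\qquad\nu\in H^0(\H(p\cdot\infty)).$$
As $n=p-1$, we may take $\nu$ in the eigenspace of character $a+1$.

The section $\alpha$ of $\w$ vanishes only at infinity, to order $d$. So $H^0(\w^{-1}(p\cdot\infty))$ has the basis $u^j\alpha^{-1}$, $0\le j\le5d+1$. None of these has character $a+1$, because $5d+1<a+1<n$. Hence $\nu$ is a section of $\w(p\cdot\infty)$. It is killed by the Kodaira--Spencer map, so $\nu=0$. This contradicts $(u^p-u)w_a\ne0$.
\end{proof}

\end{document}
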